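\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Rationally connected real models]{Rationally connected real models of highly connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $n\geq3$, every closed $(n-2)$-connected $(2n-1)$-manifold which bounds an $(n-1)$-connected manifold is the whole real locus of a smooth projective rationally connected variety. This covers all simply connected spin $5$-manifolds and all $2$-connected $7$-manifolds. If $n\geq4$ and the manifold bounds a parallelizable one, the variety can be chosen unirational over the real numbers. The models are birational to quadric bundles, and their topology is read off from a finite system of arcs in the base.
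\end{abstract}

\maketitle

\section*{Introduction}

By the work of Nash \cite{Na52} and Tognoli \cite{To73}, every closed manifold is the real locus of a smooth projective real variety. Nash expected that for a connected manifold the variety could be chosen rational. This fails, even if one only asks for a variety whose complexification is rationally connected. The obstruction goes back to Comessatti \cite{Co14} for surfaces and is due to Koll\'ar \cite{Ko98} for threefolds. Viterbo proved that in dimension at least three, no real component of a smooth projective uniruled variety carries a metric of negative curvature, see \cite{Kh02}.

What remains of Nash's conjecture is the problem of deciding which manifolds are real loci of rational, unirational or rationally connected varieties; see \cite{Ko01,Ma20} for surveys. In dimension three much is known. Huisman and Mangolte \cite{HM05a,HM05b} realized orientable Seifert manifolds and connected sums of lens spaces as real components of uniruled threefolds. Catanese and Mangolte \cite{CM09}, sharpening results of Koll\'ar, showed that few of them occur on rationally connected threefolds fibred by rational curves. These restrictions all concern the fundamental group, and the problem is open for simply connected manifolds of higher dimension.

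Here we solve the rationally connected version for the boundaries of the handlebodies of Smale and Wall. No restriction appears on the Betti numbers, on the torsion, or on the number of connected summands.

\begin{thm*}
Let $n\geq3$ and let $M$ be a closed $(n-2)$-connected manifold of dimension $2n-1$.
\begin{enumerate}[(1)]
\item If $M$ bounds a compact $(n-1)$-connected manifold, then $M$ is diffeomorphic to the real locus of a smooth projective rationally connected real variety $X$.
\item If $n\geq4$ and $M$ bounds a compact parallelizable manifold, then there is such an $X$ which is unirational over $\RR$.
\end{enumerate}
\end{thm*}

The first part applies to every simply connected spin $5$-manifold, every $2$-connected $7$-manifold and every $4$-connected $11$-manifold. One blow-up extends it to all simply connected $5$-manifolds with a $\mathrm{spin}^c$ structure. The second part applies to the exotic spheres which bound parallelizable manifolds, and to the links of isolated complete intersection singularities of complex dimension at least four. We do not prove that our models are rational over $\RR$, and we do not treat arbitrary simply connected manifolds.

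As Huisman and Mangolte do with conics, we first present $M$ as a differentiable family of quadrics and then approximate the coefficients. Our families are defined by two equations
\[
|v|^2=b(y),\qquad \langle u(y),v\rangle+c(y)=0,
\]
where $y$ runs over a rational variety of dimension $n+1$ and $v$ over a vector bundle of rank $n$. The fibres jump at finitely many points of the arcs on which $u$ vanishes. The main step is to show that suitable arcs produce any prescribed intersection form and normal data. The closest earlier constructions known to us are Brieskorn's equations for exotic spheres \cite{Br66} and the suspension of knots of Bredon \cite{Bre73} and Kauffman--Neumann \cite{KN77}, from which we borrow the use of a bilinear term. Brieskorn's spheres are generically fibred in Stiefel manifolds, so that for them the first part of the theorem can also be extracted from his equations.

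Section~\ref{sec:background} contains an approximation lemma and the classification of handlebodies. The first part of the theorem is proved in Section~\ref{sec:main} and applied in small dimensions in Section~\ref{sec:low}. The second part is proved in Section~\ref{sec:high}.

\section{Background on real loci and handlebodies}\label{sec:background}

Manifolds are of class $C^\infty$. A \emph{real variety} is a geometrically integral quasi-projective scheme over $\RR$. It is called \emph{rationally connected} if its complexification is, and \emph{unirational over $\RR$} if its function field embeds over $\RR$ in a purely transcendental extension of $\RR$. We write $\Sp^m$ for the affine quadric $y_0^2+\dots+y_m^2=1$. It is rational over $\RR$, and its real locus is the sphere $S^m$.

\subsection{From smooth sections to projective models}

A section of an algebraic vector bundle on a real variety $P$ is called \emph{regular} if it is defined on a Zariski neighbourhood of $P(\RR)$. The following lemma is standard.

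\begin{lem}\label{lem:approx}
Let $P$ be a smooth real variety with compact real locus and let $\mathcal G$ be an algebraic vector bundle on $P$. Let $\sigma$ be a smooth section of $\mathcal G$ over $P(\RR)$, transverse to the zero section, whose zero set $M$ is non-empty and connected.
\begin{enumerate}[(i)]
\item The section $\sigma$ is a $C^1$-limit of regular sections.
\item If $\sigma'$ is regular and close enough to $\sigma$, then exactly one irreducible component of its zero scheme has real points. This component is birational to a smooth projective real variety $X$ with $X(\RR)$ diffeomorphic to $M$.
\end{enumerate}
\end{lem}

\begin{proof}
After removing a hypersurface without real points, we may assume that $P$ is affine. Then $\mathcal G$ is generated by finitely many sections, and $\sigma$ is a linear combination of them with smooth coefficients. The Weierstrass approximation theorem gives (i).

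If $\sigma'$ is close to $\sigma$, it is transverse to the zero section along $P(\RR)$ and its real zero set $M'$ is diffeomorphic to $M$. The zero scheme is smooth along $M'$, so its irreducible components cut $M'$ into disjoint closed subsets. As $M'$ is connected, just one component meets it. Let $U$ be the smooth locus of this component. It is geometrically integral because it has a real point, and $U(\RR)=M'$. By Hironaka's theorem, $U$ has a smooth projective compactification $X$. The set $U(\RR)$ is dense in the manifold $X(\RR)$ and compact, so it is equal to $X(\RR)$.
\end{proof}

We also use two known results. By theorems of Fossum \cite{Fo69} and Swan \cite{Sw77}, every real vector bundle on $S^m$ is isomorphic to the restriction of an algebraic vector bundle defined on a Zariski neighbourhood of $S^m$ in $\Sp^m$. By a theorem of Graber, Harris and Starr \cite{GHS03}, a smooth projective complex variety is rationally connected if it has a dominant rational map to a rationally connected variety with rationally connected general fibre.

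\subsection{Handlebodies}

Let $n\geq3$. By a \emph{handlebody} we mean a compact oriented $(n-1)$-connected $2n$-manifold whose boundary is non-empty and $(n-2)$-connected. By Smale's theorem \cite{Sm62}, these are exactly the manifolds obtained by attaching handles of index $n$ to a disc.

We identify oriented vector bundles of rank $n$ on $S^n$ with elements of $\pi_{n-1}(\SO(n))$, and we denote the class of the tangent bundle by $\tau$. It generates the kernel of the stabilization map from $\pi_{n-1}(\SO(n))$ to the cyclic group $\pi_{n-1}(\SO)$. Homology has integer coefficients, and $x\cdot y$ denotes the intersection number.

\begin{thm}[Wall \cite{Wa62}]\label{thm:wall}
Let $W$ be a handlebody.
\begin{enumerate}[(1)]
\item The group $H_n(W)$ is free. Each $x\in H_n(W)$ is represented by an embedded sphere, whose normal bundle $\alpha(x)\in\pi_{n-1}(\SO(n))$ depends only on $x$. The Euler number of $\alpha(x)$ is $x\cdot x$, and
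\begin{equation}\label{eq:wall}
\alpha(x+y)=\alpha(x)+\alpha(y)+(x\cdot y)\,\tau .
\end{equation}
\item The group $H_n(W)$, with its intersection form and the map $\alpha$, determines $W$ up to diffeomorphism.
\end{enumerate}
\end{thm}

Thus if $w_1,\dots,w_g$ is a basis of $H_n(W)$, then $W$ is determined by the elements $\alpha(w_i)$ and the integers $w_i\cdot w_j$ for $i<j$.

\section{Quadric bundle presentation of the boundary of a handlebody}\label{sec:main}

In this section we fix integers $n\geq3$ and $g\geq1$. We construct a closed $2n$-manifold $Z$ which is generically fibred in spheres, and we cut out handlebodies in $Z$ by inequalities which are affine on the fibres.

\subsection{Sphere fibrations over a punctured sphere}\label{subsec:Z}

Let $N$ be a compact connected manifold with non-empty boundary, and let $E$ be a Euclidean vector bundle on $N$. Let $b\geq0$ be a smooth function on $N$ which vanishes exactly on $\partial N$ and has non-zero differential there. Then
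\[
Z(N,E,b)=\{(y,v)\in E \;:\; |v|^2=b(y)\}
\]
is a closed manifold. It is homeomorphic to the boundary $S(E)\cup D(E|_{\partial N})$ of the unit disc bundle $D(E)$.

\begin{lem}\label{lem:pi1}
If $N$ is simply connected and $E$ has rank at least $2$, then $Z(N,E,b)$ is connected and simply connected.
\end{lem}

\begin{proof}
The sphere bundle $S(E)$ is connected, and its fundamental group is generated by that of a fibre. For each component $A$ of $\partial N$, the space $S(E|_A)$ is connected, its fundamental group surjects onto that of $D(E|_A)$, and its fibres are contractible in $D(E|_A)$. We conclude by van Kampen's theorem.
\end{proof}

From now on, $N$ is the complement in $S^{n+1}$ of the interiors of $g+1$ disjoint closed discs, and $E$ is oriented of rank $n$. We put $Z=Z(N,E,b)$ and let $p:Z\to N$ be the projection. The components $A_0,\dots,A_g$ of $\partial N$ carry the boundary orientation, and $A_1,\dots,A_g$ form a basis of $H_n(N)$.

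Choose a collar $\partial N\times[0,\varepsilon]$ on which $b$ is the second coordinate and on which $E$, with its metric, is pulled back from $\partial N$. Its preimage in $Z$ is the disc bundle of radius $\sqrt\varepsilon$ in $E|_{\partial N}$. In particular each $A_i$ is a submanifold of $Z$ with normal bundle $E|_{A_i}$. We orient $Z$ so that these identifications preserve orientations.

Let $\gamma$ be a neatly embedded arc in $N$ which goes from $A_i$ to $A_j$, with $i\neq j$. Then $S_\gamma=p^{-1}(\gamma)$ is an embedded $n$-sphere with trivial normal bundle. It meets each of $A_i$ and $A_j$ transversally in one point, and it misses the other $A_k$. We orient it so that $A_j\cdot S_\gamma=1$. Up to a sign independent of $\gamma$, its class is the image of $[\gamma]$ under the Thom isomorphism followed by the boundary map,
\[
H_1(N,\partial N)\simeq H_{n+1}(D(E),\partial D(E))\longrightarrow H_n(Z).
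\]
Hence, if $S_j$ is the class given by an arc from $A_0$ to $A_j$ and $S_0=0$, we have
\begin{equation}\label{eq:arc}
[S_\gamma]=S_j-S_i .
\end{equation}

\begin{lem}\label{lem:forms}
The manifold $Z$ is $(n-1)$-connected. Let $V=(V_{ij})$ be an integral $g\times g$ matrix and put $x_i=[A_i]+\sum_{j=1}^gV_{ij}S_j$ for $1\leq i\leq g$. Then
\[
\alpha(x_i)=[E|_{A_i}]+V_{ii}\,\tau,\qquad
x_i\cdot x_j=V_{ji}+(-1)^nV_{ij}\quad(i\neq j).
\]
\end{lem}

\begin{proof}
By duality, $H_k(D(E),\partial D(E))\simeq H^{2n+1-k}(N)=0$ for $k\leq n$. Therefore $H_k(Z)\simeq H_k(N)$ for $k<n$, and $Z$ is $(n-1)$-connected by Lemma~\ref{lem:pi1}. So Theorem~\ref{thm:wall} applies to the complement of an open disc in $Z$.

For $i,j\geq1$ we have $A_i\cdot S_j=\delta_{ij}$, $S_i\cdot S_j=0$ and $\alpha(S_j)=0$. Moreover $A_i\cdot A_j=0$ if $i\neq j$. By \eqref{eq:wall}, the map $\alpha$ vanishes on the subgroup generated by the $S_j$. Both formulas follow.
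\end{proof}

\subsection{Marked sections}

\begin{defn}
A \emph{marked section} of $E$ is a smooth section $u$, transverse to the zero section and pulled back from $\partial N$ on the collar, whose zero set $\Gamma$ is a disjoint union of directed arcs, each joining two distinct components of $\partial N$. The directions are part of the data and are arbitrary. We call the initial point of an arc its \emph{origin} and the final point its \emph{tip}.
\end{defn}

An end point $z\in A_i$ of an arc is a non-degenerate zero of $u|_{A_i}$. Its \emph{index} $\ind(z)=\pm1$ is the sign of the determinant of $du:T_zA_i\to E_z$. For an arc $\gamma\subset\Gamma$, let $o(\gamma)$ be its origin and let $A_{j(\gamma)}$ be the component which contains its tip. We put
\begin{equation}\label{eq:xi}
x_i(u)=[A_i]+\sum_{\gamma\,:\,o(\gamma)\in A_i}\ind(o(\gamma))\,\bigl(S_{j(\gamma)}-S_i\bigr)\ \in H_n(Z),\qquad 1\leq i\leq g .
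\end{equation}

\begin{lem}\label{lem:marked}
For every integral $g\times g$ matrix $V$, there is a marked section $u$ such that $x_i(u)=[A_i]+\sum_jV_{ij}S_j$ for $1\leq i\leq g$.
\end{lem}

\begin{proof}
As $\dim N\geq4$, we can join the boundary components by disjoint neat arcs in any prescribed pattern. On a tubular neighbourhood $\gamma\times D^n$ of such an arc, we trivialize $E$ and define $u$ as the second projection followed by an element of $\mathrm O(n)$. The choice of this element allows us to prescribe the index at one end of $\gamma$.

For each $i\geq1$, the classes $S_j-S_i$ with $0\leq j\leq g$ and $j\neq i$ generate the same group as $S_1,\dots,S_g$. So we can choose arcs with origin on $A_i$, and indices at their origins, for which the sum in \eqref{eq:xi} equals $\sum_jV_{ij}S_j$. Having done so for all $i$, we add arcs with origin on $A_0$. They do not contribute to \eqref{eq:xi}. We choose their tips, and the indices at these tips, so that for each $i\geq1$ the sum of the indices of all end points on $A_i$ is the Euler number of $E|_{A_i}$.

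Let $T$ be the union of the tubular neighbourhoods. The obstructions to extending $u$ from $T$ to $N$ without new zeros lie in the groups $H^{k+1}(N,T;\pi_k(S^{n-1}))$ with $k\geq n-1$. The components of $T$ are contractible and $N$ has the homotopy type of a wedge of $n$-spheres. Hence the only non-zero group is $H^n(N,T;\ZZ)\simeq H^n(N;\ZZ)$. The value of the obstruction on $A_i$ is the Euler number of $E|_{A_i}$ minus the sum of the indices on $A_i$. This is zero for $1\leq i\leq g$, so the obstruction vanishes. To obtain the required form on the collar, we carry out the construction on the closure of its complement and extend by pull-back.
\end{proof}

Given a marked section $u$, let $\chi:N\to[-1,1]$ be any smooth function equal to $1$ near the tips and to $-1$ near the origins. For $\delta>0$ we define two functions on $Z$ by
\[
f(y,v)=\langle u(y),v\rangle,\qquad F(y,v)=f(y,v)+\delta\chi(y).
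\]

\begin{prop}\label{prop:cut}
For all small enough $\delta>0$, zero is a regular value of $F$ and $W_u=\{F\geq0\}$ is a handlebody. The group $H_n(W_u)$ has a basis whose image in $H_n(Z)$ is $x_1(u),\dots,x_g(u)$.
\end{prop}

\begin{proof}
\emph{Step 1: critical points.} Let $(y,v)\in f^{-1}(0)$. Suppose first that $y\notin\partial N$, so that $v\neq0$. If $u(y)\neq0$, then $u(y)$ is tangent at $v$ to the fibre of $p$, and $df\neq0$ on this vector. If $u(y)=0$, then $df=\langle du,v\rangle\neq0$ by transversality. Suppose now that $y\in\partial N$, so that $v=0$. Then $df=\langle u(y),dv\rangle$, which vanishes exactly when $y$ is an end point of an arc. Near an end point, after an isometric trivialization of $E$, the pair $(u,v)$ is a system of coordinates on $Z$ in which $f=\langle u,v\rangle$.

So the critical points of $f$ on $f^{-1}(0)$ are the end points, and they are non-degenerate of index $n$. By compactness there is $\eta>0$ such that $f$ has no other critical point in $f^{-1}([-2\eta,2\eta])$. The function $\chi$ is constant near the end points. Hence, for small $\delta<\eta$ and all $s\in[0,1]$, the end points are the only critical points of $f+s\delta\chi$ with value in $[-\eta,\eta]$. The function $F$ takes the value $\delta$ at the tips and $-\delta$ at the origins. In particular $0$ is a regular value of $F$.

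It also follows that $W'=\{F\geq\eta\}$ is isotopic to $\{f\geq\eta\}$ inside $\{f>0\}$. By Morse theory, $W_u$ is obtained from $W'$ by attaching one handle of index $n$ at each tip. If $\eta$ is small enough, the core of this handle is a disc in the subspace $\{u=v\}$ of the above chart.

\smallskip
\emph{Step 2: the homology of $W_u$.} Put $N^\circ=N\setminus(\Gamma\cup\partial N)$. It is simply connected, because $\Gamma$ has codimension $n\geq3$. The map $p:\{f>0\}\to N^\circ$ is a bundle of open hemispheres. Since $f$ has no critical value in $(0,\eta]$, the set $\{f\geq\eta\}$ is a deformation retract of $\{f>0\}$. So $p:W'\to N\setminus\Gamma$ is a homotopy equivalence, and $W_u$ is connected and simply connected.

Let $W''$ be the union of $W'$ and the cores. It is a deformation retract of $W_u$. The core at a tip is parametrized by $u$, so $p$ maps it to a disc which meets $\Gamma$ only at that tip, transversally. Each arc has exactly one tip. Therefore
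\[
p_*:H_*(W'',W')\longrightarrow H_*(N,N\setminus\Gamma)
\]
is an isomorphism: both sides are concentrated in degree $n$, with one generator for each arc. By the five lemma, $p_*:H_*(W_u)\to H_*(N)$ is an isomorphism.

\smallskip
\emph{Step 3: the boundary of $W_u$.} The function $h=|u|\sqrt b$ on $N^\circ$ is the maximum of $f$ on the fibres of $p$, so its critical values are critical values of $f$. It tends to $0$ along $\Gamma\cup\partial N$. Hence $N_\eta=\{h\geq\eta\}$ is a compact manifold with non-empty boundary and is a deformation retract of $N^\circ$. Orthogonal projection onto the bundle $u^\perp$, of rank $n-1\geq2$, gives
\[
f^{-1}(\eta)\simeq Z\bigl(N_\eta,\;u^\perp,\;b-\eta^2/|u|^2\bigr).
\]
By Lemma~\ref{lem:pi1}, the manifold $\partial W'\simeq f^{-1}(\eta)$ is connected and simply connected. The cobordism between $\partial W'$ and $\partial W_u$ is built from either side with handles of index $n\geq3$, so the same holds for $\partial W_u$.

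By Step~2, $W_u$ is $(n-1)$-connected and $H_k(W_u,\partial W_u)\simeq H^{2n-k}(N)=0$ for $k<n$. Thus $\partial W_u$ is $(n-2)$-connected, and $W_u$ is a handlebody.

\smallskip
\emph{Step 4: a basis.} Let $\gamma\subset\Gamma$ be an arc. Over a contractible neighbourhood of $\gamma$, the sphere $S_\gamma$ is cut out transversally in $Z$ by the equation $u=0$. For a small constant $\kappa>0$, the equation $u=\kappa v$ therefore defines a nearby sphere $\Sigma_\gamma$ isotopic to $S_\gamma$. On $\Sigma_\gamma$ we have $f=\kappa|v|^2$, which is positive except at the two ends of $\gamma$.

For $i\geq1$, let $A_i'$ be the graph $v=\varphi u$ in the tubular neighbourhood of $A_i$ in $Z$. Here $\varphi$ is a positive function on $A_i$, equal to $1/\kappa$ near the zeros of $u$, with $\varphi|u|<\sqrt\varepsilon$. The sphere $A_i'$ is isotopic to $A_i$. On it we have $f=\varphi|u|^2$, which is positive except at the end points lying on $A_i$.

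Suppose that $z=o(\gamma)$ lies on $A_i$. Then $A_i'$ and $\Sigma_\gamma$ coincide near $z$, and we orient $\Sigma_\gamma$ so that their orientations agree there. The sphere $S_\gamma$, oriented at $z$ by $E_z$, has intersection number $1$ with $A_i$. By \eqref{eq:arc}, its class for this orientation is $S_i-S_{j(\gamma)}$. Consequently
\[
[\Sigma_\gamma]=\ind(z)\,(S_i-S_{j(\gamma)}).
\]
Form the chain $A_i'-\sum_{o(\gamma)\in A_i}\Sigma_\gamma$ and cancel a small common disc around each origin. We obtain a cycle $\xi_i$ which represents $x_i(u)$, and on whose support $f$ is positive except at some tips. This compact support does not depend on $\delta$, and $\chi=1$ near the tips. So it lies in $W_u$ when $\delta$ is small.

Each $\Sigma_\gamma$ projects into a contractible subset of $N$, whence $p_*[\xi_i]=[A_i]$. By Step~2, the classes $[\xi_i]$ form a basis of $H_n(W_u)$.
\end{proof}

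\subsection{Algebraic models}

\begin{prop}\label{prop:presentation}
Let $W$ be a handlebody of dimension $2n\geq6$ which is not a disc, and let $Y=\Sp^n\times\Sp^1$. There exist a Euclidean vector bundle $E$ of rank $n$ on $Y(\RR)$, pulled back from $S^n$, a smooth section $u$ of $E$ and smooth functions $b,c$ on $Y(\RR)$ such that the equations
\begin{equation}\label{eq:model}
|v|^2=b(y),\qquad\langle u(y),v\rangle+c(y)=0
\end{equation}
cut out transversally in $E$ a manifold diffeomorphic to $\partial W$, and such that $c^2<b|u|^2$ at some point.

If $W$ is parallelizable, the same holds with $Y=\Sp^{n+1}$ and $E$ the trivial bundle with orthonormal basis $e_1,\dots,e_n$. In that case we may assume that $u=e_1$, $b=1$ and $c=0$ on a non-empty open set.
\end{prop}

\begin{proof}
Let $g\geq1$ be the rank of $H_n(W)$. By \eqref{eq:wall}, the stabilization of $\alpha$ is a homomorphism from $H_n(W)$ to a cyclic group. It lifts to a homomorphism to $\ZZ$, so $H_n(W)$ has a basis $w_1,\dots,w_g$ such that $\alpha(w_i)$ is stably trivial for $i\geq2$. Choose an integral matrix $V$ with
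\[
V_{11}=0,\qquad V_{ii}\,\tau=\alpha(w_i)\quad(i\geq2),\qquad V_{ji}=w_i\cdot w_j\ \text{ and }\ V_{ij}=0\quad(i<j).
\]

Let $I\subset S^1$ be a closed interval. We realize $N$ as $S^n\times I$ with $g-1$ open discs removed, the two ends being $A_0$ and $A_1$. Let $E$ be the pull-back of a bundle on $S^n$, chosen so that $[E|_{A_1}]=\alpha(w_1)$. It is trivial on $A_2,\dots,A_g$. Choose a function $b$ on $Y(\RR)$ which has $0$ as a regular value and satisfies $N=\{b\geq0\}$.

Let $u$ be the marked section attached to $V$ by Lemma~\ref{lem:marked}. By Proposition~\ref{prop:cut} and Lemma~\ref{lem:forms}, the group $H_n(W_u)$ has a basis with the same intersection numbers and normal bundles as $w_1,\dots,w_g$. Theorem~\ref{thm:wall} shows that $W_u$ is diffeomorphic to $W$. Extend $u$ and $c=\delta\chi$ smoothly to $Y(\RR)$. As $b<0$ outside $N$, the solution set of \eqref{eq:model} is $\partial W_u$. The inequality $c^2<b|u|^2$ holds at any given point of $N^\circ$ once $\delta$ is small.

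If $W$ is parallelizable, then $\alpha(w_1)$ is stably trivial too. We then take $N\subset S^{n+1}$ and $E$ trivial, and we choose $V_{11}$ with $V_{11}\tau=\alpha(w_1)$. Before applying Proposition~\ref{prop:cut}, we modify $u$, $b$ and $\chi$ in a ball contained in $N^\circ$, without creating zeros of $u$ or $b$, so that $u=e_1$, $b=1$ and $\chi=0$ on a smaller ball.
\end{proof}

\begin{thm}\label{thm:main}
The boundary of every handlebody $W$ of dimension $2n\geq6$ is diffeomorphic to the real locus of a smooth projective rationally connected real variety.
\end{thm}

\begin{proof}
If $W$ is a disc, we take a quadric. Otherwise we use the data of Proposition~\ref{prop:presentation}. On the bundle $\RR\oplus E$, with fibre coordinates $(t,v)$, consider the forms
\begin{equation}\label{eq:forms}
Q=|v|^2-bt^2,\qquad H=\langle u,v\rangle+ct .
\end{equation}
By the theorem of Fossum and Swan, we may identify $E$ with the restriction of an algebraic bundle $\mathcal E$ on a Zariski neighbourhood $U$ of $Y(\RR)$ in $Y$. Let $P\to U$ be the bundle of lines in $\mathcal O_U\oplus\mathcal E$. Its real locus is compact, and $(Q,H)$ is a smooth section of $\mathcal O_P(2)\oplus\mathcal O_P(1)$ over $P(\RR)$. As $Q$ has no real zero with $t=0$, this section is transverse to the zero section and its zero set is diffeomorphic to $\partial W$.

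As in Lemma~\ref{lem:approx}~(i), we approximate $Q$ and $H$ by regular sections $Q'$ and $H'$ of $\operatorname{Sym}^2(\mathcal O_U\oplus\mathcal E)^\vee$ and $(\mathcal O_U\oplus\mathcal E)^\vee$. We shrink $U$ so that they are defined on it, and we put $X_0=\{Q'=H'=0\}\subset P$.

Over a point where $c^2<b|u|^2$, the form $H$ is non-zero and the restriction of $Q$ to its kernel is non-degenerate and indefinite. The same holds for $H'$ and $Q'$. So over a Zariski neighbourhood of this point, $X_0$ is a smooth family of quadrics of dimension $n-2\geq1$, and this family has real points. Its closure is therefore the component of $X_0$ singled out in Lemma~\ref{lem:approx}~(ii). That lemma provides a smooth projective model $X$ of it with $X(\RR)\simeq\partial W$. Since $X$ is birational to a quadric bundle over the rational variety $Y$, it is rationally connected by the theorem of Graber, Harris and Starr.
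\end{proof}

The bound on the dimension is sharp. Every closed orientable $3$-manifold bounds a simply connected $4$-manifold, and the hyperbolic ones are excluded by Viterbo's theorem.

\section{Applications in low dimensions}\label{sec:low}

\subsection{Dimensions five, seven and eleven}

\begin{cor}\label{cor:low}
Each of the following closed manifolds is diffeomorphic to the real locus of a smooth projective rationally connected real variety:
\begin{enumerate}[(a)]
\item a simply connected spin $5$-manifold;
\item a $2$-connected $7$-manifold;
\item a $4$-connected $11$-manifold.
\end{enumerate}
\end{cor}

\begin{proof}
The manifolds in (b) are spin and those in (c) are string. The bordism groups $\Omega^{\mathrm{Spin}}_5$, $\Omega^{\mathrm{Spin}}_7$ and $\Omega^{\mathrm{String}}_{11}$ vanish \cite{Mi63,Gi71}. The space $B\mathrm{Spin}$ is $3$-connected and $B\mathrm{String}$ is $7$-connected. Surgery below the middle dimension thus turns a null-bordism into a handlebody, with $n=3,4,6$ respectively. Now apply Theorem~\ref{thm:main}.
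\end{proof}

\begin{example}
Take $n=3$, $g=2$, $E$ trivial, and let $V$ have the single non-zero entry $V_{12}=k\geq2$. The marked section can be chosen with $3k$ arcs: $k$ from $A_1$ to $A_2$, $k$ from $A_1$ to $A_0$, and $k$ from $A_0$ to $A_2$. The intersection form of $W_u$ is $k$ times the standard symplectic form. So $\partial W_u$ is the simply connected spin $5$-manifold with $H_2\simeq(\ZZ/k)^2$, and its model is birational to a conic bundle over a rational fourfold. Arbitrary connected sums of these manifolds are obtained from block diagonal matrices.
\end{example}

\subsection{Five-manifolds which are not spin}

\begin{prop}
Every closed simply connected $5$-manifold $M$ which admits a $\mathrm{spin}^c$ structure is diffeomorphic to the real locus of a smooth projective rationally connected real variety.
\end{prop}

\begin{proof}
By Barden's classification \cite{Ba65}, either $M$ is spin or $M\simeq M_0\# B$, where $M_0$ is spin and $B$ is the non-trivial $S^3$-bundle over $S^2$. In the second case, write $M_0=X(\RR)$ using Corollary~\ref{cor:low}.

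On a coordinate ball of radius $2$ in $M_0$, consider the map
\[
\phi=(x_1^2+x_2^2-1,\;x_3,\;x_4,\;x_5)
\]
with values in $\RR^4=\CC^2$. It vanishes transversally along a circle. On the boundary of the ball it omits a closed ray from the origin, so it extends to $M_0$ without further zeros. The manifold
\[
M_1=\{(x,\ell)\in M_0\times\CC\PP^1\;:\;\phi(x)\in\ell\}
\]
is the complex blow-up of $M_0$ along this circle. The two components of the space of complex structures on $\RR^4$ are simply connected and are exchanged by a reflection. So $M_1$ is the connected sum of $M_0$ with the blow-up of $S^5\subset\CC^3$ along $\{z_1=z_2=0\}$. The latter is the sphere bundle of $\mathcal O(-1)\oplus\mathcal O$ over $\CC\PP^1$, which is $B$. Thus $M_1\simeq M$.

Now $M_1$ is the zero set of the section of $\CC^2/\ell$ induced by $\phi$. This bundle comes by Weil restriction from an algebraic bundle on $X\times R_{\CC/\RR}\PP^1$. Approximate $\phi$ by a regular map and apply Lemma~\ref{lem:approx}~(ii). The component with real points is the closure of the graph of a rational map defined on $X$. It is birational to $X$, hence rationally connected.
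\end{proof}

We leave open the case of the remaining simply connected $5$-manifolds.

\section{Unirational models in higher dimensions}\label{sec:high}

A real point on a quadric bundle over a base of large dimension does not provide an evident unirational parametrization. To obtain one, we carry out the approximation under six linear constraints. They force the generic fibre to have a point over a unirational double cover of the base.

\begin{thm}\label{thm:uni}
The boundary of every parallelizable handlebody $W$ of dimension $2n\geq8$ is diffeomorphic to the real locus of a smooth projective variety which is unirational over $\RR$.
\end{thm}

\begin{proof}
We may assume that $W$ is not a disc. We use the second form of Proposition~\ref{prop:presentation}, with $Y=\Sp^{n+1}$. Let $\Omega$ be an open set on which $u=e_1$, $b=1$ and $c=0$. After a rotation, $\Omega$ contains the cap $C=\{\theta\geq0\}$, where $\theta=y_0-r$ for some $r\in(0,1)$.

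Choose a smooth function $\rho\geq0$ with support in $\Omega$ such that $\rho^2=1+\theta$ near $C$ and $\rho<1$ outside $C$. The quotient $(\rho^2-1)/\theta$ equals $1$ near $C$ and is positive outside $C$. So there is a smooth positive function $\lambda$ on $Y(\RR)$ with
\[
1+\theta\lambda^2=\rho^2 .
\]
Let $e_0$ be the basis vector of the first summand of $\RR\oplus E$, and put
\[
f_1=e_2+\rho e_0,\qquad f_2=\lambda e_3,\qquad f_3=e_1,\qquad f_4=\lambda e_4 .
\]
Together with $e_0,e_5,\dots,e_n$, these vectors form a smooth frame. We use it to identify $\RR\oplus E$ with the trivial algebraic bundle of rank $n+1$.

Let $(q_{ij})$ be the symmetric matrix of the form $Q$ of \eqref{eq:forms} in this frame, let $h_i$ be the coefficients of $H$, and put $\mu=\rho^2$. The vectors $f_1,\dots,f_4$ are orthogonal for $Q$. Since $b=1$ on the support of $\rho$, we have
\[
q_{11}=1-\rho^2,\qquad q_{22}=q_{44}=\lambda^2,\qquad q_{33}=1 .
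\]
On this support we also have $(h_1,h_2,h_3,h_4)=(0,0,1,0)$. Therefore the following relations hold on all of $Y(\RR)$:
\begin{equation}\label{eq:six}
\begin{aligned}
q_{11}&=-\theta q_{22}, & q_{13}&=\tfrac12\mu h_1-\theta q_{24}, & q_{33}&=\mu h_3-\theta q_{44},\\
q_{12}&=0, & q_{14}&=\tfrac12\mu h_2-q_{23}, & q_{34}&=\tfrac12\mu h_4 .
\end{aligned}
\end{equation}
Approximate $\mu$, the $h_i$ and all the other $q_{ij}$ with $i\leq j$ by polynomials in the $C^1$ topology. Then define the six coefficients on the left-hand sides by \eqref{eq:six}. This gives polynomial forms $Q'$ and $H'$, close to $Q$ and $H$, and a polynomial $\mu'$, which satisfy \eqref{eq:six} exactly.

As in the proof of Theorem~\ref{thm:main}, the equations $Q'=H'=0$ define a smooth quadric $G$ of dimension $n-2$ over $K=\RR(Y)$, and there is a smooth projective real variety $X$ with $X(\RR)\simeq\partial W$ and $\RR(X)=K(G)$.

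Let $K'=K(s)$ with $s^2=\theta$, and put $a=f_1+sf_2$ and $a'=f_3+sf_4$. The relations \eqref{eq:six} imply
\[
Q'(xa+x'a')=\mu'\,x'\,H'(xa+x'a')\qquad\text{for all }x,x'\in K'.
\]
The linear form $H'$ vanishes on some non-zero vector of the plane spanned by $a$ and $a'$. This vector gives a $K'$-point of $G$. Hence $K'(G)$ is purely transcendental over $K'$.

It remains to embed $K'$ in a purely transcendental extension of $\RR$. As $y_0=r+s^2$, the field $K'$ is the function field of the hypersurface
\[
y_1^2+\dots+y_{n+1}^2=(1-r-s^2)(1+r+s^2).
\]
Adjoin $\sigma$ with $\sigma^2=1-r-s^2$. The field $\RR(s,\sigma)$ is that of a circle, so it is purely transcendental over $\RR$. Over this field, the displayed equation defines a smooth quadric with the rational point $(\sigma s,\sigma\sqrt{1+r},0,\dots,0)$. Thus $K'(\sigma)$ is purely transcendental over $\RR$. So is $K'(\sigma)(G)$, which contains $\RR(X)$.
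\end{proof}

\begin{cor}
Let $n\geq4$. Each of the following manifolds is diffeomorphic to the real locus of a smooth projective variety which is unirational over $\RR$:
\begin{enumerate}[(a)]
\item a closed $(n-2)$-connected $(2n-1)$-manifold which bounds a compact parallelizable manifold;
\item a homotopy sphere in the Kervaire--Milnor group $bP_{2n}$;
\item the link of an isolated complete intersection singularity of complex dimension $n$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (a), framed surgery below the middle dimension \cite{KM63} makes the bounding manifold $(n-1)$-connected, and Theorem~\ref{thm:uni} applies. Case (b) is a special case of (a). So is (c), because the link is $(n-2)$-connected and bounds the Milnor fibre, which is parallelizable \cite{Mi68,Ha71}.
\end{proof}

\end{document}
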